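\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setenumerate{label={\rm(\alph*)}}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\conv}{\operatorname{conv}}

\title{\textsc{\textbf{Lower tails of separately convex functions:\\ product measures and beyond}}}
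\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a separately convex function of independent variables in $[0,1]$, with gradient of length at most one, has lower tail at most $e^{-t^2/4}$, and that the constant $4$ is optimal. The Gaussian upper tail was proved by Ledoux in 1997. More generally, we show that the one-sided bounded difference condition of the entropy method controls both tails, and we find the sharp bound on the Laplace transform. The proof restricts the function to a finite grid, and the extremal functions are built from the grid by multi-affine interpolation.
\end{abstract}

\section{Introduction}
Concentration of measure is a basic tool in probability, combinatorics and statistics. One of its best known instances is Talagrand's theorem that a convex Lipschitz function of bounded independent random variables has Gaussian tails on both sides, with constants that do not depend on the number of variables \cite{Tal88,Tal95}. When Ledoux introduced the entropy method \cite{Led97}, he found that for the upper tail a much weaker kind of convexity is enough.

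\begin{definition}
A function on a product of intervals is \emph{separately convex} if it is convex in each variable when the other variables are fixed.
\end{definition}

This is rank-one convexity on diagonal matrices. Ledoux proved that if $X_1,\dots,X_n$ are independent with values in $[0,1]$, and $f$ is separately convex with $|\nabla f|\le 1$, then
\begin{equation}\label{eq:upper}
\P\big(f(X)\ge \E f(X)+t\big)\le e^{-t^2/2}\qquad\text{for all } t\ge0 .
\end{equation}
Here and below $|\cdot|$ is the Euclidean norm. The proof uses only how much $f$ can decrease when one variable is changed.

\begin{definition}
Let $\Omega=\Omega_1\times\dots\times\Omega_n$. For $x\in\Omega$ and $z\in\Omega_i$, let $x^{i,z}$ be the point obtained from $x$ by replacing $x_i$ with $z$. The \emph{one-sided differences} of $f\colon\Omega\to\R$ are
\[
D_if(x)=f(x)-\inf_{z\in\Omega_i}f(x^{i,z}),\qquad |Df|^2=\sum_{i=1}^n (D_if)^2 .
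\]
\end{definition}

The bound \eqref{eq:upper} holds for arbitrary independent variables as soon as $|Df|\le1$, see \cite{BLM03,Mau06} and \cite[Chapter 6]{BLM13}. Neither hypothesis is preserved by $f\mapsto -f$, and this leaves the following problem.

\begin{question}\label{q:main}
Does separate convexity with $|\nabla f|\le1$, or more generally the condition $|Df|\le 1$, also imply a dimension-free Gaussian bound for the \emph{lower} tail?
\end{question}

The standard accounts \cite{BLM13,vH16,Wai19} obtain a Gaussian lower tail under additional hypotheses. One is joint convexity \cite{Tal95,Mar96,Sam00}. Another is a bound $f(x)-f(y)\le\sum_{i:\,x_i\ne y_i}c_i(x)$ with $|c(x)|\le1$. Without such hypotheses, the best result known to us is due to Maurer \cite{Mau06}, see also \cite[Chapter 6]{BLM13}: if $|Df|^2\le v$ and $D_if\le b$ for all $i$, then
\begin{equation}\label{eq:maurer}
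\log\E\, e^{-\lambda(f(X)-\E f(X))}\le \frac{v}{b^2}\big(e^{\lambda b}-1-\lambda b\big)\qquad\text{for all }\lambda>0 .
\end{equation}
For $v=b=1$ this gives a tail of Poisson type, $e^{-ct\log t}$. To the best of our knowledge, Question \ref{q:main} has remained open since \cite{Led97}. We answer it affirmatively, with the optimal constant.

\begin{theorem}\label{thm:sepconvex}
Let $X_1,\dots,X_n$ be independent with values in $[0,1]$, and let $f\colon[0,1]^n\to\R$ be separately convex. Assume that either
\begin{enumerate}
\item $f$ is $1$-Lipschitz, or
\item $f$ is $C^1$ and $|\nabla f(X)|\le1$ almost surely.
\end{enumerate}
Then
\[
\P\big(f(X)\le \E f(X)-t\big)\le e^{-t^2/4}\qquad\text{for all }t\ge0 .
\]
Under (b), no bound $Ae^{-t^2/C}$ with absolute constants $A$ and $C<4$ holds.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_n$ be independent with values in measurable spaces $\Omega_1,\dots,\Omega_n$, and let $v,b>0$. Let $f\colon\Omega\to\R$ be measurable, with $|Df|^2\le v$ and $D_if\le b$ everywhere. Then, for all $\lambda>0$,
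\begin{equation}\label{eq:main}
\log\E\, e^{-\lambda(f(X)-\E f(X))}\le v\lambda\Big(\frac{\lambda}{1-e^{-\lambda b}}-\frac1b\Big)\le v\lambda^2 .
\end{equation}
In particular $\P\big(f(X)\le \E f(X)-t\big)\le e^{-t^2/(4v)}$ for all $t\ge0$. The constant $4$ is optimal, and for every fixed value of $\lambda b$ the first bound in \eqref{eq:main} is asymptotically attained as $v/b^2\to\infty$.
\end{theorem}

One may always take $b=\sqrt v$, so the Gaussian bound needs no hypothesis other than $|Df|^2\le v$. The first bound in \eqref{eq:main} is smaller than \eqref{eq:maurer} for every $\lambda>0$, because $u<2\sinh(u/2)$ for $u>0$. We stress that the optimal constant differs from the one in \eqref{eq:upper}. It also differs from the constant for jointly convex functions, whose lower tail under (b) is at most $e^{-t^2/2}$ \cite{Mar96,Sam00}. Under (a) we do not know whether $4$ is optimal. If $f$ is separately convex and $1$-Lipschitz on all of $\R^n$, we show that it can be replaced by $2$.

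For the optimality in Theorem \ref{thm:sepconvex} we use an interpolation idea of Meroni and Rai\c{t}\u{a} \cite{MR25}, who build on \cite{MP98}. To compute rank-one convex hulls of triangular matrices, they restrict a separately concave function to a finite grid, and turn the grid values back into a separately concave function by bilinear interpolation. We make two similar passages in $n$ variables, keeping track of gradients. Restriction reduces the inequalities to finite statements. Interpolation shows that nothing is lost in this reduction, and it produces the extremal functions of Theorem \ref{thm:sepconvex}.

On the grid we are free to modify $f$ without regard to convexity. The new ingredient is that the least majorant of $f$ with slope $\tau$ in the Hamming metric still satisfies $|Df|^2\le v$, with a gain that exactly pays for changing $\tau$. We then run Herbst's argument while $\tau$ varies. Running that argument along a family of inf-convolutions is an idea of Bobkov, Gentil and Ledoux \cite{BGL01}.

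\paragraph{Structure of the paper.}
Section \ref{sec:background} recalls the entropy method and explains why convex hulls cannot answer Question \ref{q:main}. Section \ref{sec:grid} describes the passage to the grid and back. In Section \ref{sec:lower} we compute the extremal example and prove Theorems \ref{thm:sepconvex} and \ref{thm:main}. Section \ref{sec:beyond} treats dependent variables, self-bounding functions, and functions defined on the whole space. Section \ref{sec:open} lists some open questions.

\section{Background}\label{sec:background}

The material on entropy in this section is standard, see \cite[Chapters 4 and 6]{BLM13}. A \emph{grid} is a product $G=G_1\times\dots\times G_n$ of finite sets. We write $d(x,y)=\#\{i\colon x_i\neq y_i\}$ for the Hamming distance. Given a probability measure $\mu$ on $G$ and $Y\colon G\to(0,\infty)$, let
\[
\Ent Y=\E[Y\log Y]-\E Y\log\E Y .
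\]
We denote by $\Ent_iY$ the same quantity for the conditional law of the $i$-th coordinate given the others.

\begin{definition}
The measure $\mu$ \emph{tensorizes entropy with constant} $\kappa\ge1$ if
\[
\Ent Y\le\kappa\sum_{i=1}^n\E\Ent_iY\qquad\text{for all }Y\colon G\to(0,\infty).
\]
\end{definition}

Product measures tensorize entropy with $\kappa=1$. Throughout, we set
\[
\psi(u)=e^u-1-u .
\]
The power series shows that $\psi(u)/u^2$ is increasing on $(0,\infty)$. The next lemma is the usual form \cite{Mas00} of the modified logarithmic Sobolev inequality.

\begin{lemma}\label{lem:mlsi}
Let $\mu$ tensorize entropy with constant $\kappa$, let $\lambda,\tau>0$, and let $g\colon G\to\R$ satisfy $D_ig\le\tau$ for all $i$. Then
\[
\Ent e^{-\lambda g}\le\kappa\,\frac{\psi(\lambda\tau)}{\tau^2}\,\E\big[e^{-\lambda g}|Dg|^2\big].
\]
\end{lemma}
\begin{proof}
For any probability measure and any constant $a>0$ we have $\Ent Y\le\E[Y\log(Y/a)-Y+a]$, since the right-hand side is minimized at $a=\E Y$. Apply this to $\Ent_i$, with $Y=e^{-\lambda g}$ and $a=e^{-\lambda(g-D_ig)}$, which does not depend on the $i$-th coordinate. We get
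\[
\E\Ent_iY\le\E\big[Y\psi(\lambda D_ig)\big]\le\frac{\psi(\lambda\tau)}{\tau^2}\,\E\big[Y(D_ig)^2\big].
\]
It remains to sum over $i$.
\end{proof}

The factor $\psi(\lambda\tau)/\tau^2$ grows exponentially in $\lambda$, and this is the source of the Poisson tail in \eqref{eq:maurer}.

\begin{remark}
The upper tail is Gaussian even if the infimum in $D_if$ is replaced by an average, that is, if $\sum_i\E\,(f(x)-f(x^{i,X_i}))_+^2\le1$ for all $x$ \cite{BLM03}. The lower tail is not. The function $f(x)=-\sum_ix_i$ of Bernoulli variables with mean $1/n$ satisfies the averaged condition, and $-f(X)$ is asymptotically Poisson.
\end{remark}

\subsection{Separate convexity and convex hulls}
Talagrand's theorem says that if $K\subset[0,1]^n$ has probability $p$, then $X$ typically lies within distance $O(\sqrt{\log(2/p)})$ of $\conv K$. The lower tail of a convex function follows by taking for $K$ a sublevel set. For separately convex functions this route is closed, because the distance to $\conv K$ does not control them.

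\begin{example}\label{ex:hull}
Let $n=k^2$, split the coordinates into blocks $B_1,\dots,B_k$ of size $k$, and let $K\subset\{0,1\}^n$ consist of the $k$ indicator vectors of the blocks. The barycenter of $K$ has norm $1$, so the origin is within distance $1$ of $\conv K$. Consider
\[
q(x)=\sum_{j=1}^k\ \sum_{\substack{i,i'\in B_j\\ i\ne i'}}x_ix_{i'},\qquad f(x)=\frac{\big(k(k-1)-q(x)\big)_+}{3k^{3/2}} .
\]
The quadric $q$ is affine in each variable, so $f$ is separately convex. Put $s_j=\sum_{i\in B_j}x_i$. At the points of $[0,1]^n$ where $f>0$ we have
\[
|\nabla q|^2\le4k\sum_js_j^2=4k\big(q+|x|^2\big)\le8k^3 ,
\]
so $f$ is $1$-Lipschitz on the cube. It vanishes on $K$, while $f(0)=(k-1)/(3\sqrt k)$ is arbitrarily large.
\end{example}

\section{The product grid explained}\label{sec:grid}

In this section we pass from separately convex functions to functions on grids, and back. We begin with the restriction, which is contained in Ledoux's argument.

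\begin{lemma}\label{lem:restrict}
Let $X$ and $f$ satisfy hypothesis (a) or (b) of Theorem \ref{thm:sepconvex}, and let $\Omega_i$ be the support of the law of $X_i$. Then the restriction of $f$ to $\Omega$ satisfies $|Df|\le1$.
\end{lemma}
\begin{proof}
If $f$ is differentiable at $x$, then convexity in the $i$-th variable gives $f(x)-f(x^{i,z})\le|\partial_if(x)|$ for all $z\in[0,1]$. Hence
\begin{equation}\label{eq:restrict}
\sum_{i=1}^n\big(f(x)-f(x^{i,z_i})\big)_+^2\le1\qquad\text{for all }z_1,\dots,z_n\in[0,1]
\end{equation}
whenever $|\nabla f(x)|\le1$. Under (b), this holds at every $x\in\Omega$ by continuity of $\nabla f$. Under (a), it holds at almost every $x\in[0,1]^n$ by Rademacher's theorem, and then at every $x$ by continuity of $f$.
\end{proof}

An arbitrary product space can be replaced by the grid generated by finitely many of its points.

\begin{lemma}\label{lem:sample}
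Let $X_1,\dots,X_n$ be independent, let $f\colon\Omega\to\R$ be bounded and measurable, and let $\lambda>0$. There are points $x_i^1,\dots,x_i^N\in\Omega_i$, depending on $N$, such that the functions
\[
h_N(j_1,\dots,j_n)=f(x_1^{j_1},\dots,x_n^{j_n})
\]
on the grids $\{1,\dots,N\}^n$, equipped with the uniform measure, satisfy
\[
\E h_N\to\E f(X),\qquad \E e^{-\lambda h_N}\to\E e^{-\lambda f(X)}\qquad\text{as }N\to\infty .
\]
Moreover, $D_ih_N(j)\le D_if(x_1^{j_1},\dots,x_n^{j_n})$ for all $i$ and $j$.
\end{lemma}
\begin{proof}
Choose the $x_i^j$ independently, with the law of $X_i$. Each value $h_N(j)$ has the law of $f(X)$, and $h_N(j)$, $h_N(j')$ are independent unless $j_i=j_i'$ for some $i$. The fraction of such pairs is at most $n/N$. Hence the two grid averages have the required means and variances $O(n/N)$, and a suitable choice of points exists. The last assertion holds because the infimum is taken over a smaller set.
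\end{proof}

We now go in the opposite direction. The \emph{multi-affine interpolant} of $h\colon\{0,1\}^n\to\R$ is
\[
w(y)=\sum_{x\in\{0,1\}^n}h(x)\prod_{i=1}^ny_i^{x_i}(1-y_i)^{1-x_i},\qquad y\in[0,1]^n .
\]
It is affine in each variable, and for $n=2$ it is the interpolant used on each grid cell in \cite{MR25}. Its gradient at a vertex also sees the edges along which $h$ increases, and can be far longer than $|Dh|$. We correct this by bending the edges, in the manner of blending interpolation \cite{Gor71}.

\begin{proposition}\label{prop:interp}
Let $h\colon\{0,1\}^n\to\R$ and $\eta>0$. There is a separately convex $C^1$ function $f\colon[0,1]^n\to\R$ such that
\[
f(x)=h(x),\qquad|\partial_if(x)|=(1+\eta)D_ih(x)\qquad\text{for all }x\in\{0,1\}^n\text{ and all }i .
\]
\end{proposition}
\begin{proof}
Let $w$ be the interpolant of $h$, and let $c_i^\pm$ be the interpolants of the positive and negative parts of $x\mapsto h(x^{i,1})-h(x^{i,0})$. The functions $c_i^\pm$ are nonnegative and do not depend on $y_i$. The function $\beta(s)=s^{1+\eta}-s$ is convex and $C^1$ on $[0,1]$, and vanishes at both endpoints. Define
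\[
f(y)=w(y)+\sum_{i=1}^n\Big(c_i^+(y)\,\beta(y_i)+c_i^-(y)\,\beta(1-y_i)\Big).
\]
As functions of $y_j$, the term $w$ and the summands with $i\ne j$ are affine, and the $j$-th summand is convex. So $f$ is separately convex.

On an edge of the cube in direction $j$, all summands with $i\neq j$ vanish. Let $h_-\le h_+$ be the values of $h$ at the endpoints of the edge, and let $s$ be the distance from an endpoint with value $h_-$. Then $f=h_-+(h_+-h_-)s^{1+\eta}$ along the edge. Its slope is $0$ at $s=0$ and $(1+\eta)(h_+-h_-)$ at $s=1$, which proves the claim.
\end{proof}

Thus, for random variables with values in $\{0,1\}$, hypothesis (b) of Theorem \ref{thm:sepconvex} and the condition $|Df|\le1$ describe the same functions on the grid, up to a factor arbitrarily close to $1$.

\section{The lower tail}\label{sec:lower}

We start with the configuration that turns out to be extremal.

\begin{example}\label{ex:poisson}
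Fix $\theta>1$ and let $N>\the\numexpr1\relax\cdot\theta^2$ be an integer, which we send to infinity. Let $X_1,\dots,X_n$ be independent Bernoulli variables with $n=N^2$ and mean $\theta^2/N$. Put
\[
S(x)=\sum_{i=1}^nx_i,\qquad h(x)=\sum_{k=1}^{S(x)}\min\big\{1,\sqrt{N/k}\big\},\qquad x\in\{0,1\}^n .
\]
We have $D_ih(x)=0$ if $x_i=0$, and $D_ih(x)=\min\{1,\sqrt{N/S(x)}\}$ if $x_i=1$. Therefore
\[
D_ih\le1,\qquad|Dh|^2=\min\{S,N\}\le N .
\]
Let $\Phi(r)=\int_0^r\min\{1,s^{-1/2}\}\,ds$. This function is $1$-Lipschitz, $\Phi(\theta^2)=2\theta-1$, and $|h-N\Phi(S/N)|\le1$. Since $S(X)$ has mean $\theta^2N$ and variance at most $\theta^2N$, we obtain
\begin{equation}\label{eq:exmean}
\E h(X)=(2\theta-1)N+O(\sqrt N).
\end{equation}
Moreover $h\le S$, so for every fixed $\lambda>0$
\begin{equation}\label{eq:exlaplace}
\log\E e^{-\lambda h(X)}\ge N^2\log\Big(1-\frac{\theta^2}{N}(1-e^{-\lambda})\Big)=-\theta^2N(1-e^{-\lambda})+O(1).
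\end{equation}
Finally,
\begin{equation}\label{eq:exzero}
\log\P\big(h(X)=0\big)=N^2\log\Big(1-\frac{\theta^2}{N}\Big)=-\theta^2N+O(1).
\end{equation}
\end{example}

We turn to the inequality. Let $f\colon G\to\R$ be a function on a grid. For $\tau>0$, its \emph{upper envelope of slope} $\tau$ is
\begin{equation}\label{eq:envelope}
g_\tau(y)=\max_{x\in G}\big\{f(x)-\tau\,d(x,y)\big\}.
\end{equation}
Clearly $g_\tau\ge f$. If $D_if\le\tau$ for all $i$, then $f(x)-f(y)\le\tau\,d(x,y)$, and so $g_\tau=f$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:envelope}
Let $y\in G$, and let $x$ be a maximizer in \eqref{eq:envelope}. Then $D_ig_\tau(y)\le\tau$ for all $i$, and
\begin{equation}\label{eq:budget}
|Dg_\tau(y)|^2+\tau^2d(x,y)\le|Df(x)|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $z\in G_i$. Using $x$ as a competitor for $g_\tau(y^{i,z})$ gives
\begin{equation}\label{eq:keep}
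g_\tau(y)-g_\tau(y^{i,z})\le\tau\big(d(x,y^{i,z})-d(x,y)\big)\le\tau ,
\end{equation}
which is the first claim. For the second we distinguish two kinds of coordinates.

Suppose that $x_i=y_i$. Then $d(x^{i,z},y^{i,z})=d(x,y)$. Using $x^{i,z}$ as a competitor gives $g_\tau(y)-g_\tau(y^{i,z})\le f(x)-f(x^{i,z})$. Hence
\[
D_ig_\tau(y)\le D_if(x).
\]

Suppose that $x_i\ne y_i$. Then $d(x,y^{i,z})\le d(x,y)$, so \eqref{eq:keep} shows that $D_ig_\tau(y)=0$. Moreover, the point $x^{i,y_i}$ is one step closer to $y$ than $x$ is. As $x$ is a maximizer, we must have $f(x)-f(x^{i,y_i})\ge\tau$. Hence
\[
\big(D_ig_\tau(y)\big)^2+\tau^2\le\big(D_if(x)\big)^2 .
\]
There are $d(x,y)$ coordinates of the second kind, and summing over $i$ gives \eqref{eq:budget}.
\end{proof}

For each $y$, the function $\tau\mapsto g_\tau(y)$ is a maximum of finitely many affine functions. Therefore, outside a finite set of values of $\tau$, for every $y\in G$ all maximizers are at the same distance $\ell_\tau(y)$ from $y$, and
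\begin{equation}\label{eq:dtau}
\partial_\tau g_\tau(y)=-\ell_\tau(y).
\end{equation}

\begin{remark}
If $|Df|^2\le v$, then \eqref{eq:budget} gives $\ell_\tau\le v/\tau^2$. Integrating \eqref{eq:dtau} yields $f\le g_\tau\le f+v/\tau$. Applying \eqref{eq:maurer} to $g_\tau$ with $\tau=1/\lambda$, we bound the left-hand side of \eqref{eq:main} by $(e-1)v\lambda^2$. This already answers Question \ref{q:main}. To reach the sharp constant, we let $\tau$ increase during Herbst's argument.
\end{remark}

\begin{lemma}\label{lem:herbst}
Let $\mu$ be a probability measure on $G$ that tensorizes entropy with constant $\kappa$. Let $\tau\colon(0,\lambda_0)\to(0,\infty)$ be $C^1$ and strictly increasing, with $\tau(0+)>0$. Set
\[
F(\lambda)=\frac1\lambda\log\E e^{-\lambda g_{\tau(\lambda)}},\qquad
\Et[\,\cdot\,]=\frac{\E[\,\cdot\;e^{-\lambda g_{\tau(\lambda)}}]}{\E e^{-\lambda g_{\tau(\lambda)}}}.
\]
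Then $F$ is continuous and $F(0+)\le-\E f$. Outside a finite set of values of $\lambda$, the function $F$ is $C^1$ and
\begin{equation}\label{eq:herbst}
F'\le\kappa\,\frac{\psi(\lambda\tau)}{\lambda^2\tau^2}\,\Et|Dg_\tau|^2+\tau'\,\Et\ell_\tau .
\end{equation}
\end{lemma}
\begin{proof}
Continuity is clear, and $F(0+)=-\E g_{\tau(0+)}\le-\E f$. By the chain rule and \eqref{eq:dtau}, outside a finite set we have
\[
F'=\frac{\Ent e^{-\lambda g_\tau}}{\lambda^2\,\E e^{-\lambda g_\tau}}+\tau'\,\Et\ell_\tau .
\]
Since $D_ig_\tau\le\tau$ by Lemma \ref{lem:envelope}, we conclude with Lemma \ref{lem:mlsi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $f$ is bounded, since $|f(x)-f(y)|\le nb$. By Lemma \ref{lem:sample}, it suffices to prove \eqref{eq:main} for a product measure on a grid, so that $\kappa=1$. Fix $\lambda_0>0$ and define
\[
c=\frac{1-e^{-\lambda_0b}}{\lambda_0},\qquad\tau(\lambda)=-\frac{\log(1-c\lambda)}{\lambda}\quad\text{for }0<\lambda\le\lambda_0 .
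\]
This function increases strictly from $\tau(0+)=c$ to $\tau(\lambda_0)=b$. From $e^{\lambda\tau}=(1-c\lambda)^{-1}$ we get $\lambda(\lambda\tau)'=e^{\lambda\tau}-1$, that is,
\[
\lambda^2\tau'=\psi(\lambda\tau).
\]
With this choice, the two terms in \eqref{eq:herbst} combine into the left-hand side of \eqref{eq:budget}:
\[
F'\le\frac{\tau'}{\tau^2}\,\Et\big[|Dg_\tau|^2+\tau^2\ell_\tau\big]\le v\,\frac{\tau'}{\tau^2}.
\]
We integrate over $(0,\lambda_0)$ and use $g_b=f$ to obtain
\[
\frac1{\lambda_0}\log\E e^{-\lambda_0f}\le-\E f+v\Big(\frac1c-\frac1b\Big).
\]
This is the first inequality in \eqref{eq:main}. The second follows from $u/(1-e^{-u})\le1+u$, which is equivalent to $e^u\ge1+u$. Markov's inequality with $\lambda=t/(2v)$ gives the tail bound.

It remains to prove sharpness. By scaling we may take $b=1$. Given $\lambda>0$, consider Example \ref{ex:poisson} with $v=N$ and $\theta=\lambda/(1-e^{-\lambda})>1$. By \eqref{eq:exmean} and \eqref{eq:exlaplace},
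\[
\log\E e^{-\lambda(h(X)-\E h(X))}\ge N\big(\lambda(2\theta-1)-\theta^2(1-e^{-\lambda})\big)-O(\sqrt N)=N\lambda(\theta-1)-O(\sqrt N).
\]
The main term $N\lambda(\theta-1)$ is the first bound in \eqref{eq:main}. For the tail, fix any $\theta>1$ and take $t=\E h(X)$. Then $t^2/v\to\infty$ as $N\to\infty$, and \eqref{eq:exmean} and \eqref{eq:exzero} give
\begin{equation}\label{eq:sharp}
\log\P\big(h(X)\le\E h(X)-t\big)=-\big(1+o(1)\big)\frac{\theta^2}{(2\theta-1)^2}\,\frac{t^2}{v}.
\end{equation}
The factor $\theta^2/(2\theta-1)^2$ tends to $1/4$ as $\theta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sepconvex}]
The inequality follows from Lemma \ref{lem:restrict} and Theorem \ref{thm:main} with $v=b=1$. For optimality, apply Proposition \ref{prop:interp} to the function $h$ of Example \ref{ex:poisson}, and divide by $(1+\eta)\sqrt N$. The resulting function $f$ is separately convex and $C^1$, with $|\nabla f|\le1$ on $\{0,1\}^n$. By \eqref{eq:sharp}, for $t=\E f(X)$ we have $t\to\infty$ and
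\[
\log\P\big(f(X)\le\E f(X)-t\big)=-\big(1+o(1)\big)\frac{(1+\eta)^2\theta^2}{(2\theta-1)^2}\,t^2
\]
as $N\to\infty$. Given $C<4$, we choose $\eta$ small and $\theta$ large so that the coefficient is less than $1/C$.
\end{proof}

We record two consequences. The proof of Lemma \ref{lem:restrict} also works when each $X_i$ is a vector in a ball of diameter $1$ and $f$ is convex in each vector. A rank-one convex function is convex in each row. So Theorem \ref{thm:sepconvex} holds for rank-one convex functions of random matrices with independent rows in such balls, if the function is $1$-Lipschitz in the Frobenius norm. The second consequence is geometric.

\begin{corollary}\label{cor:sets}
Let $X_1,\dots,X_n$ be independent, and let $f$ be measurable with $|Df|\le1$. If $f\le0$ on a measurable set $A$ and $f\ge t>0$ on a measurable set $B$, then
\[
\P(X\in A)\,\P(X\in B)\le e^{-t^2/6}.
\]
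\end{corollary}
\begin{proof}
Let $m=\E f(X)$. By Theorem \ref{thm:main} and \eqref{eq:upper}, the product is at most $\exp(-m_+^2/4-(t-m)_+^2/2)$. The minimum of $m_+^2/4+(t-m)_+^2/2$ over $m$ is $t^2/6$.
\end{proof}

Talagrand's convex distance to $A$ satisfies $|Df|\le1$ \cite{BLM03}, so the corollary contains his inequality \cite{Tal95} up to the constant in the exponent. It also covers functions such as the one in Example \ref{ex:hull}, which are far larger than the convex distance to their zero set.

\section{Beyond the basic setting}\label{sec:beyond}

Independence entered the proof only through tensorization of entropy. This property also holds, with $\kappa$ independent of $n$, for weakly dependent spin systems such as Ising models at high temperature \cite{CMT15}. We can also let the bound on $|Df|^2$ grow with $f$. Functions with $|Df|^2\le\alpha f+v$ are called \emph{weakly self-bounding}. The lower tail bounds for them in \cite{Mau06,BLM09} assume in addition that $D_if\le1$, and the next theorem dispenses with this assumption.

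\begin{theorem}\label{thm:general}
Let $X$ take values in a grid, with a law that tensorizes entropy with constant $\kappa\ge1$. Alternatively, let $X$ have independent coordinates in arbitrary measurable spaces, and put $\kappa=1$. Let $\alpha\ge0$ and $v\in\R$, and let $f$ be a measurable function on the whole product space with
\[
|Df|^2\le\alpha f+v .
\]
Suppose that $\sigma^2=\alpha\E f(X)+v>0$. Then, for all $t\ge0$,
\[
\P\big(f(X)\le\E f(X)-t\big)\le\exp\Big(-\frac{t^2}{4\kappa\sigma^2}\Big).
\]
\end{theorem}
\begin{proof}
We claim that
\begin{equation}\label{eq:general}
\log\E e^{-\lambda_0(f(X)-\E f(X))}\le\kappa\sigma^2\lambda_0^2\qquad\text{whenever }\lambda_0>0\text{ and }\kappa\alpha\lambda_0<1 .
\end{equation}
This suffices. Indeed, $\alpha f+v\ge0$, so the event in question is empty if $\alpha t>\sigma^2$. Otherwise we apply Markov's inequality with $\lambda_0=t/(2\kappa\sigma^2)$.

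If $x$ and $y$ differ in one coordinate, then $f(x)\le f(y)+\sqrt{\alpha f(x)+v}$. Iterating this $n$ times from a fixed point shows that $f$ is bounded above. It is bounded below because $|f(x)-f(y)|\le n\sqrt{\alpha\sup f+v}$ for all $x,y$. By Lemma \ref{lem:sample}, it is therefore enough to prove \eqref{eq:general} on a grid.

Put $c=1/(\kappa\lambda_0)>\alpha$, and apply Lemma \ref{lem:herbst} with
\[
\tau(\lambda)=-\frac{\log(1-\lambda/\lambda_0)}{\kappa\lambda},\qquad0<\lambda<\lambda_0 .
\]
This function increases from $c$ to $\infty$. Since $g_\tau=f$ for large $\tau$, we have $F(\lambda_0-)=\lambda_0^{-1}\log\E e^{-\lambda_0f}$. As before we compute
\[
\lambda^2\tau'=\frac{\psi(\kappa\lambda\tau)}{\kappa}\ge\kappa\,\psi(\lambda\tau),
\]
where the inequality holds because $\psi(u)/u^2$ is increasing. Hence
\[
\gamma\coloneqq\frac{\tau'}{\tau^2-\alpha\tau}\ge\kappa\,\frac{\psi(\lambda\tau)}{\lambda^2\tau^2}.
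\]
A maximizer $x$ for $g_\tau(y)$ satisfies $f(x)=g_\tau(y)+\tau\ell_\tau(y)$. So \eqref{eq:budget} becomes
\[
|Dg_\tau|^2+(\tau^2-\alpha\tau)\,\ell_\tau\le\alpha g_\tau+v .
\]
Also $\Et g_\tau\le-F$, which is a restatement of $\Ent e^{-\lambda g_\tau}\ge0$. Inserting these facts into \eqref{eq:herbst} gives
\[
F'\le\gamma\,\big(\alpha\Et g_\tau+v\big)\le\gamma\,(v-\alpha F).
\]

If $\alpha=0$, then $\int_0^{\lambda_0}\gamma=1/c$, and \eqref{eq:general} follows by integration. If $\alpha>0$, then $R=v-\alpha F$ satisfies $R'\ge-\alpha\gamma R$ and $R(0+)\ge\sigma^2$. Since $\alpha\int_0^{\lambda_0}\gamma=-\log(1-\alpha/c)$, we get $R(\lambda_0-)\ge(1-\alpha/c)\,\sigma^2$. This rearranges to $F(\lambda_0-)\le-\E f+\sigma^2/c$, which is \eqref{eq:general}.
\end{proof}

We close with the case in which $f$ is separately convex and Lipschitz beyond the cube. Here there is a different argument. We use Marton's coupling \cite{Mar96} to build a laminate, that is, a sequence of mean-preserving splittings along coordinate lines. The laminate may leave the cube, which is why this argument does not prove Theorem \ref{thm:sepconvex}.

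\begin{proposition}\label{prop:global}
Let $X_1,\dots,X_n$ be independent with values in $[0,1]$, and let $f\colon\R^n\to\R$ be separately convex and $1$-Lipschitz. Then $\P\big(f(X)\le\E f(X)-t\big)\le e^{-t^2/2}$ for all $t\ge0$.
\end{proposition}
\begin{proof}
It suffices to show that $\log\E e^{-\lambda(f(X)-\E f(X))}\le\lambda^2/2$ for $\lambda>0$. Since $f$ is continuous, we may assume that the law $\mu=\mu_1\otimes\dots\otimes\mu_n$ of $X$ is supported on a grid. Let $\nu$ be the probability measure proportional to $e^{-\lambda f}\mu$, and let $H$ be its relative entropy with respect to $\mu$.

We construct $Y\sim\nu$ one coordinate at a time, using fresh randomness at each step. Let $\nu_i$ be the conditional law under $\nu$ of the $i$-th coordinate, given that the previous ones equal $Y_1,\dots,Y_{i-1}$. Put
\[
a_i=\Big(1-\frac{\nu_i(X_i)}{\mu_i(X_i)}\Big)_+ .
\]
With probability $1-a_i$ we set $Y_i=X_i$. Otherwise we draw $Y_i$ from the normalization of $(\nu_i-\mu_i)_+$. As $X_i$ is independent of $Y_1,\dots,Y_{i-1}$, the vector $Y$ has law $\nu$. The inequality $(1-r)_+^2\le2(r\log r-r+1)$ and the chain rule for relative entropy give $\E\sum_ia_i^2\le2H$.

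Let $A_i=\E[Y_i\mid X,Y_1,\dots,Y_{i-1}]-X_i$, so that $|A_i|\le a_i$, and let
\[
Z^i=(Y_1-A_1,\dots,Y_i-A_i,X_{i+1},\dots,X_n).
\]
Given $X,Y_1,\dots,Y_{i-1}$, the point $Z^i$ has mean $Z^{i-1}$ and differs from it only in the $i$-th coordinate. By separate convexity, $\E f(Z^i)$ is nondecreasing in $i$. Therefore
\[
\E f(X)\le\E f(Y-A)\le\E f(Y)+\sqrt{2H}\le\E f(Y)+\frac\lambda2+\frac H\lambda .
\]
The claim follows from the identity $\log\E e^{-\lambda f(X)}=-\lambda\E f(Y)-H$.
\end{proof}

\section{Open questions}\label{sec:open}

The extremal functions in Theorem \ref{thm:sepconvex} have small gradient only at the vertices of the cube, whereas Proposition \ref{prop:global} uses the Lipschitz bound outside the cube. The optimal constant in the intermediate case is not determined by our results.

\begin{question}
Under hypothesis (a) of Theorem \ref{thm:sepconvex}, is the lower tail at most $e^{-t^2/2}$?
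\end{question}

For independent variables and $p\ge2$, it is shown in \cite{BBLM05} that the $L^p$ norm of $(f(X)-\E f(X))_+$ is at most $C\sqrt p\,\big\||Df(X)|\big\|_p$. Theorem \ref{thm:main} gives the same bound for the negative part if the norm on the right is replaced by the supremum of $|Df|$. The difficulty in going further is that \eqref{eq:budget} evaluates $Df$ at the maximizer, whose law we do not control.

\begin{question}
Is there an absolute constant $C$ such that $\|f(X)-\E f(X)\|_p\le C\sqrt p\,\big\||Df(X)|\big\|_p$ for all independent $X_1,\dots,X_n$, all $f$ and all $p\ge2$?
\end{question}

Finally, Lemma \ref{lem:envelope} relies on the fact that changes in different coordinates commute. This fails for transpositions.

\begin{question}
Let $f$ be a function on the symmetric group $S_n$ such that $\sum_{s}(f(\pi)-f(\pi s))_+^2\le n$ for all $\pi$, where the sum runs over all transpositions. Does $f$ have a Gaussian lower tail under the uniform measure, with constants independent of $n$?
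\end{question}

\end{document}
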